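# Oscillations in the tube formula of a planar lattice self-similar set, with applications to complex dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidus conjectured that lattice self-similar fractals are not Minkowski measurable. We prove this for planar sets with the open set condition which contain no segment of the boundary of their convex hull, provided that the similarities have finitely many relative rotations or have algebraic coefficients. No tube formula, finite type condition or topological hypothesis is needed. These sets have infinitely many nonreal complex dimensions on the critical line. As a consequence, for systems with a finite rotation group the planar conjecture holds for all but countably many values of the lattice base.

## 1. Introduction

For a compact set $F\subset\mathbb R^2$, let
$$V(\varepsilon):=\operatorname{vol}_2\{x:\operatorname{dist}(x,F)\le\varepsilon\}.$$
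The set is *Minkowski measurable* of dimension $D$ if $\varepsilon^{D-2}V(\varepsilon)$ has a limit in $(0,\infty)$ as $\varepsilon\to0^+$.

Throughout, $F=\bigcup_{i=1}^NS_iF$ is the attractor of $N\ge2$ contracting similarities satisfying the open set condition. Their ratios $r_i$ determine $D$ by $\sum r_i^D=1$. We assume $D<2$, since otherwise $F$ has positive area. There are two cases.

1. In the *nonlattice case*, the numbers $\log r_i$ generate a dense subgroup of $\mathbb R$. Then $F$ is Minkowski measurable, by a theorem of Gatzouras [Ga].
2. In the *lattice case*, $r_i=r^{k_i}$ for positive integers $k_i$ with greatest common divisor $1$. We call $r$ the *base*. Then
$$V(\varepsilon)=\varepsilon^{2-D}\big(G(\varepsilon)+o(1)\big),\qquad G(r\varepsilon)=G(\varepsilon).\tag{1.1}$$

Lapidus [La] conjectured that $G$ is never constant. His conjecture concerns $1<D<2$; see [Ga, KPW] for its extension to other values. On the line the conjecture is known, through work of Lapidus, Falconer and van Frankenhuijsen [La, Fa, LvF] completed by Kombrink and Winter [KW].

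In the plane, the published results depend on explicit knowledge of $V$. Lapidus and Pearse [LP] derived a tube formula for the Koch snowflake and read off its possible complex dimensions, leaving open which of them occur. Kombrink, Pearse and Winter [KPW] proved the conjecture for pluriphase sets of noninteger dimension, where the relevant area is piecewise polynomial. Freiberg and Lippold [FL1, FL2] treated families of Cantor dusts and $n$-flake dusts.

Our aim is to show that $G$ oscillates without computing it. We say that $F$ has a *straight side* if it contains a nondegenerate segment of the boundary of its convex hull. We also use the following condition.

**(R)** *At least one of the following holds: the orthogonal parts of the $S_i$ generate a finite group; the $S_i$ all have the same linear part; the $S_i$ have algebraic coefficients.*

**Theorem 1.1.** *If $F$ is lattice, satisfies (R), and has no straight side, then $F$ is not Minkowski measurable. It has infinitely many complex dimensions with real part $D$.*

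A straight side imposes arithmetic restrictions on the maps. This yields a statement with no hypothesis on the shape of $F$.

**Corollary 1.2.** *A lattice set $F$ is not Minkowski measurable in either of the following cases.*

*(i) The orthogonal parts of the $S_i$ generate a finite group, and $1/r$ is not an algebraic integer.*

*(ii) In complex notation, $S_iz=\beta z+t_i$, and $\beta/|\beta|$ is not a root of unity.*

**Remark 1.3.** As in [KW] and [FL2], we look for a lack of smoothness in $G$. On the line, all the singularities have the same sign. In the plane, $V''$ jumps down when two corners of the $\varepsilon$-neighbourhood merge and jumps up when a hole closes. The open set condition allows infinitely many shapes of holes, so these jumps might cancel. We overcome this with a rigidity result, Proposition 5.2: either $F$ has a bottleneck, whose singularity cannot be cancelled, or its pieces meet in only subexponentially many ways. We do not settle the whole planar conjecture; §7 says what remains.

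In §2 we approximate $V$ using finite sets. In §3 we find the oscillations in each case of the dichotomy just described. The dichotomy is proved in §4 and §5. The precise form of Theorem 1.1 is stated in §6, and Corollary 1.2 is deduced in §7.

## 2. Approximating the area

From now on $F$ is lattice. After a translation and a rational dilation, $S_1(0)=0$ and $\operatorname{diam}F\le1$. The letters $c,C$ denote positive constants, and $B(x,\rho)$ is a closed disc.

For a word $w$, let $S_w$ be the corresponding composition, $L_w$ its linear part, $r_w$ its ratio, and $F_w:=S_wF$. Let $\mathcal W_n$ consist of the words with $r_w\le r^n$ which have no proper prefix with this property. The sets $F_w$, $w\in\mathcal W_n$, are the *pieces of level $n$*. Each word in $\mathcal W_{n+1}$ is a word in $\mathcal W_n$ followed by at most one letter.

We use these standard facts [Hu, L].

- $\#\mathcal W_n\asymp r^{-nD}$, and for large $n$ at least $cr^{-nD}$ words have $r_w=r^n$.
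- A disc of radius $Rr^n$ meets at most $K(R)$ pieces of level $n$, where $K(R)$ is independent of $n$.

By Schief's theorem [Sc], the open set condition holds with a bounded open set $O$ meeting $F$. Then $F\subset\overline O$, and $F\cap O$ is dense in $F$. For distinct $w,w'\in\mathcal W_n$, the set $S_wO$ misses both $S_{w'}O$ and $F_{w'}$. Fix a word $w_0$ with $F_{w_0}\subset O$.

### 2.1. Finding the periodic function

The following lemma is the renewal argument of [L, Ga], with the error term retained.

**Lemma 2.1.** *The function $G$ is continuous and positive, and $V(\varepsilon)=\varepsilon^{2-D}(G(\varepsilon)+O(\varepsilon^\gamma))$ for some $\gamma\in(0,1)$.*

*Proof.* Let $\rho:=\operatorname{dist}(F_{w_0},O^c)$. Choose $n$ with $r^n\asymp\varepsilon$ and $r_ir_w\rho>2\varepsilon$ for all $i$ and all $w\in\mathcal W_n$. If $w$ contains $w_0$ as a subword, then $\operatorname{dist}(F_{iw},F_j)>2\varepsilon$ for $j\ne i$. The sum of $r_w^D$ over the other words of $\mathcal W_n$ decays exponentially in $n$. So the neighbourhoods of the $F_i$ overlap in area $O(\varepsilon^{2-D+\gamma'})$ for some $\gamma'>0$. Thus $W(\varepsilon):=\varepsilon^{D-2}V(\varepsilon)$ satisfies
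$$W(\varepsilon)=\sum_ir_i^DW(\varepsilon/r_i)+O(\varepsilon^{\gamma'}).$$
For $\varepsilon\in[r,1]$, this is a linear recurrence for $W(r^n\varepsilon)$ with exponentially small forcing. The equation $\sum r_i^Dz^{-k_i}=1$ has the simple root $1$, and its other roots lie in $|z|<1$. Hence $W(r^n\varepsilon)$ converges uniformly, at an exponential rate. The counting facts above give $W\ge c$. ∎

### 2.2. Counting the nearest points

We shall use this consequence of Baire's theorem.

**(∗)** *If finitely many similar copies of $F$ lie in a closed half-plane and cover a segment of its boundary, then $F$ has a straight side.*

For $0<\delta\le\varepsilon\le1$, let $P(\varepsilon,\delta)$ be the set of $p\in F$ for which some $x$ satisfies $|x-p|\le\varepsilon$ and $\operatorname{dist}(x,F)\ge\varepsilon-\delta$. This set increases with $\delta$.

**Lemma 2.2.** *Suppose $F$ has no straight side. There is $\alpha\in(0,1)$ such that the part of $P(\varepsilon,\delta)$ in any disc of radius $\varepsilon$ is covered by $C(\varepsilon/\delta)^{1-\alpha}$ discs of radius $\delta$.*

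*Proof.* We claim that there is an integer $M\ge3$ such that the following cannot both hold, for any $\sigma\le1$ and any Cartesian coordinates $(\xi,\zeta)$:

(a) every point of $[0,\sigma]\times\{0\}$ is within $2\sigma/M$ of $F$;

(b) $F\cap B(0,4\sigma)\subset\{\zeta\le\sigma/M\}$.

Otherwise take examples with $M\to\infty$. In each, let $r^n\le\sigma<r^{n-1}$, and magnify by $1/\sigma$ the boundedly many pieces of level $n$ meeting $B(0,2\sigma)$. A subsequential limit contradicts (∗).

Put $\kappa:=1/(32M)$. We may assume $\delta\le\kappa^2\varepsilon$. For $p,x$ as in the definition, let $e_p:=(x-p)/|x-p|$. Expanding $|y-x|^2\ge(\varepsilon-\delta)^2$ gives
$$\langle y-p,e_p\rangle\le|y-p|^2/\varepsilon+2\delta\qquad(y\in F).$$
Divide the set to be covered into boundedly many parts of diameter at most $\kappa\varepsilon$, on each of which $e_p$ is within $\kappa$ of a fixed unit vector. Fix one part, and take that vector as the $\zeta$-direction. Then
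$$\zeta(y)-\zeta(p)\le\kappa|y-p|+|y-p|^2/\varepsilon+2\delta.\tag{2.1}$$
In particular, any two points of the part satisfy
$$|\zeta(p)-\zeta(p')|\le4\kappa|\xi(p)-\xi(p')|+4\delta.\tag{2.2}$$

Cut a $\xi$-interval of length $\sigma\in[\delta/\kappa,\kappa\varepsilon]$ into $M$ equal subintervals. Suppose the projection of the part met all of them. Place the interval at the height of one of the points above it. Then (2.2) gives (a) and (2.1) gives (b), which is impossible.

So one subinterval is always missed. Iterating from length $\kappa\varepsilon$ down to length $\delta/\kappa$, and using (2.2), we obtain the lemma with $1-\alpha=\log(M-1)/\log M$. ∎

### 2.3. Passing to finite sets

Let $E$ be finite, let $d:=\operatorname{dist}(\cdot,E)$, and let $V_E(\varepsilon)$ be the area of $\{d\le\varepsilon\}$. The *feet* of $x$ are its nearest points in $E$. A *corner at radius $\varepsilon$* is a point with $d(x)=\varepsilon$ and exactly two feet. The segment joining them is its *chord*. Corners are the interior points of the edges of the Voronoi diagram of $E$. To a chord of length $2a$ we attach the function
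$$g_a(\varepsilon):=\frac{2a\varepsilon}{\sqrt{\varepsilon^2-a^2}}.$$

**Lemma 2.3.** *As distributions on $(0,\infty)$, we have $V_E'-\varepsilon V_E''=\sum g_a(\varepsilon)$, the sum being over the corners at radius $\varepsilon$. Along a Voronoi edge, $g_a\,d\varepsilon$ is $2a$ times arc length.*

*Proof.* The boundary of $\{d\le\varepsilon\}$ consists of circular arcs. Their total angle $\Theta(\varepsilon)$ is continuous and piecewise smooth, and $V_E'=\varepsilon\Theta$. Hence $V_E'-\varepsilon V_E''=-\varepsilon^2\Theta'$.

Seen from either foot, a corner makes the angle $\arccos(a/\varepsilon)$ with its chord. So each of the two arcs ending there loses angle at the rate $a/(\varepsilon\sqrt{\varepsilon^2-a^2})$. This proves the first claim. The second follows from $\varepsilon^2=a^2+y^2$, where $y$ is the distance to the midpoint of the chord. ∎

We apply this to
$$E_n:=r^{-n}\{S_w(0):w\in\mathcal W_{2n}\},$$
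an $r^n$-dense subset of $r^{-n}F$. Put
$$A_n:=r^{nD}V_{E_n},\quad A:=\varepsilon^{2-D}G,\quad H_n:=A_n'-\varepsilon A_n'',\quad H:=A'-\varepsilon A''.$$
Then $H_n\ge0$. If $G\in C^2$, Lemma 2.1 gives $A_n-A=O(r^{\gamma n})$ on compact intervals. Integrating by parts,
$$\Big|\int\psi\,(H_n-H)\Big|\le Cr^{\gamma n}\|\psi''\|_{L^1}\tag{2.3}$$
for test functions $\psi$ supported in a fixed compact interval. In particular, $H\ge0$.

**Lemma 2.4.** *Suppose $F$ has no straight side, and let $\varepsilon$ range over a compact interval in $(0,\infty)$. For small $\mu\ge r^n$, the chord lengths $\sigma$ of the corners of $E_n$ at radius $\varepsilon$ satisfy*
$$r^{nD}\sum_{\sigma\le\mu}\sigma\log(1/\sigma)\le C\mu^{\alpha/2}.$$

*Proof.* Let $r^n\le\delta\le\mu$. The feet lie in $r^{-n}P(r^n\varepsilon,r^n\delta)$. By Lemma 2.2, they meet at most $Cr^{-nD}\delta^{\alpha-1}$ cells of a square grid whose cells have diameter $\delta/10$.

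Consider chords of length in $(\delta,2\delta]$. Suppose distinct corners $x,x'$ have chords $pq$ and $p'q'$, with $p,p'$ in one cell and $q,q'$ in another. The affine function $y\mapsto|y-x'|^2-|y-x|^2$ is nonnegative at $p,q$ and nonpositive at $p',q'$. So the perpendicular bisector of $xx'$ meets both cells. As $x-p$ is almost perpendicular to $pq$ and much longer than it, $x$ and $x'$ lie on opposite sides of the line through the centres of the cells. Thus each pair of cells carries at most two corners, and there are at most $Cr^{-nD}\delta^{\alpha-1}$ such corners in all.

The same bound, with $\delta=r^n$, holds for chords of length at most $r^n$. Indeed, a disc of radius $2r^n$ contains boundedly many points of $E_n$. Now sum over dyadic $\delta$. ∎

## 3. Finding the oscillations

### 3.1. Closing a bottleneck

A *bottleneck* is a closed disc contained in $O$ which meets $F$ in exactly two points, these being diametrically opposite.

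**Proposition 3.1.** *If $F$ has a bottleneck, then $G\notin C^2$.*

*Proof.* Choose coordinates in which the two points are $p_\pm=(\pm\varepsilon_0,0)$. Let $\lambda$ be small, let $E$ be a finite $\lambda^2$-dense subset of $F$, and let $x=(x_1,x_2)\in[-\lambda,\lambda]^2$. The estimates below are uniform in $E$ and $x$ as $\lambda\to0$. We have
$$d(x)\le\varepsilon_0-|x_1|+C\lambda^2.$$
By compactness, each foot $p$ of $x$ is within $o(1)$ of $p_+$ or $p_-$. Since $|p|\ge\varepsilon_0$, a foot near $p_\pm$ forces
$$d(x)\ge\varepsilon_0\mp x_1-o(\lambda).$$
Therefore all feet are near $p_-$ when $x_1=-\lambda$, and near $p_+$ when $x_1=\lambda$.

Each horizontal segment across the square thus contains a point with feet of both kinds, and there $d=\varepsilon_0+o(\lambda)$. So the Voronoi edges with chords longer than $\varepsilon_0$ have total length at least $2\lambda$ in the part of the square where $d=\varepsilon_0+o(\lambda)$.

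For large $n$, this picture occurs in $E_n$ inside each of the disjoint sets $r^{-n}S_wO$ with $r_w=r^n$. By Lemma 2.3, $\int_JH_n\ge c\lambda$ for an interval $J\ni\varepsilon_0$ of length $o(\lambda)$, independent of $n$. If $G\in C^2$, this contradicts (2.3) and the local boundedness of $H$. ∎

### 3.2. Following the corners

The *type* of a pair $u,v\in\mathcal W_n$ is the triple
$$\big(L_u,\ L_v,\ S_v(0)-S_u(0)\big).$$
This is a variant of the neighbour maps of [BG]. We call the last entry the *offset*. Let $\mathcal N_n(R)$ be the number of types of level $n$ whose offset has length at most $Rr^n$.

**Proposition 3.2.** *Suppose $F$ has no straight side and $\mathcal N_n(R)=e^{o(n)}$ for every $R$. Then $G\notin C^4$.*

*Proof.* Suppose $G\in C^4$, so that $H\in C^2$. Fix a compact interval $I_0\subset(0,\infty)$, on which the constants may depend. Put
$$\rho:=r^{\gamma n/3},\qquad\lambda:=r^{\vartheta n},\qquad\mu:=\lambda^{16/\alpha},$$
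where $\vartheta>0$ satisfies $\vartheta(48/\alpha+8)<\gamma/3$. We work with $E=E_n$ for large $n$.

*Step 1: choosing an interval.* Consider the part of $E_n$ within a large fixed distance of a point $r^{-n}S_u(0)$, $u\in\mathcal W_n$. Up to translation, it is determined by boundedly many types. So there are only $M_n=e^{o(n)}$ such *local pictures*.

Call $x$ *almost critical* if $d(x)\in I_0$ and $x$ is within $\lambda$ of the convex hull of its feet. Averaging $|y-p|^2$ over the feet with suitable weights, as in [Fe, Fu], gives
$$d(y)^2\le d(x)^2+3\lambda^2\qquad(|y-x|\le\lambda).\tag{3.1}$$
So the values of $d$ at two almost critical points within $\lambda$ of each other differ by at most $C\lambda^2$.

The function $f(y):=|y|^2-d(y)^2$ is convex. Hence its mean $m(t)$ over the circle $|y-x|=t$ is convex in $t$. On the third of the circle $|y-x|=\lambda$ facing a foot, we have $d(y)^2\le d(x)^2-c\lambda$. With (3.1), this gives
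$$\Delta f\big(B(x,\lambda)\big)=2\pi\lambda\,m'(\lambda+)\ge2\pi\big(m(\lambda)-m(0)\big)\ge c\lambda.$$
The positive measure $\Delta f=4-\Delta(d^2)$ has bounded mass in each local picture, as one sees by testing it against a fixed bump function. Thus a picture contains at most $C/\lambda$ almost critical points that are $\lambda$-separated.

It follows that the values of $d$ at all almost critical points lie in $CM_n/\lambda$ intervals of length $C\lambda^2$. Since $M_n\lambda\to0$, some interval $I'\subset I_0$ of length $3\lambda^2$ contains none of them. Let $I$ be its middle third. We may assume that no Voronoi vertex has radius equal to the left endpoint $\varepsilon_0$ of $I$.

*Step 2: describing the mergers.* As $\varepsilon$ increases through $I'$, each corner moves along its Voronoi edge. No corner is born on an edge, since that happens only at the midpoint of a chord. At a Voronoi vertex, the feet $p_0,\dots,p_j$ lie in order on an arc shorter than a half circle. The corners with chords $p_{i-1}p_i$ arrive, and one corner with chord $p_0p_j$ leaves. We regard this as $j-1$ successive *mergers* of two chords.

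In a merger at radius $\varepsilon$, the half-lengths $a_i=\varepsilon\sin\theta_i$, $i=1,2$, are replaced by $a=\varepsilon\sin(\theta_1+\theta_2)$. Here $\theta_1+\theta_2<\pi/2$, so that
$$a^2\ge a_1^2+a_2^2.\tag{3.2}$$
By Step 1, the tangents of all these angles are at most $C/\lambda$. Since $g_{\varepsilon\sin\theta}(\varepsilon)=2\varepsilon\tan\theta$, the merger increases $\sum g_a$ by
$$\jmath=2\varepsilon\tan\theta_1\tan\theta_2\tan(\theta_1+\theta_2)>0.\tag{3.3}$$

By (3.2), $g_a-g_{a_1}-g_{a_2}$ is a power series in the inverse square of the radius, with nonnegative coefficients apart from the constant term. As the radius grows from $\varepsilon$ to $\infty$, it therefore decreases from $\jmath$ to
$$-2(a_1+a_2-a)=-8\varepsilon\sin\tfrac{\theta_1}2\sin\tfrac{\theta_2}2\sin\tfrac{\theta_1+\theta_2}2\ge-\jmath/2.$$
Let $H^0(\varepsilon):=r^{nD}\sum g_a(\varepsilon)$, the sum being over the corners at radius $\varepsilon_0$. Let $\Sigma$ be the sum of the jumps of $H_n$ in $I$. We have shown that
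$$|H_n-H^0|\le\Sigma\quad\text{on }I.\tag{3.4}$$

*Step 3: bounding the jumps.* We have $g_a'=-2\tan^3\theta\ge-C\lambda^{-2}g_a$, and all jumps are positive. So $e^{C\lambda^{-2}\varepsilon}H_n(\varepsilon)$ is nondecreasing on $I'$. Apply (2.3) to bump functions of integral $1$ and width $\rho$, placed just to the right and just to the left of a point of $I$. This gives
$$|H_n-H|\le C\lambda^{-2}\rho\quad\text{on }I.\tag{3.5}$$
In particular, each jump of $H_n$ in $I$ is at most $C\lambda^{-2}\rho$.

Call a merger *large* if both its chords are longer than $\mu$. The convex hull of the feet of its vertex then has area at least $c\mu^3$. These hulls are the Delaunay cells, which have disjoint interiors. So large mergers occur at no more than $CM_n\mu^{-3}$ different radii. Their contribution to $\Sigma$ is at most $CM_n\mu^{-3}\lambda^{-2}\rho\le\lambda^6$.

For any other merger, (3.3) is at most $C\lambda^{-2}$ times the length of the shorter chord. This length is at most the sum of the lengths of the chords at radius $\varepsilon_0$ from which that chord was formed. We charge it to those chords, each of which has length at most $\mu$.

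By (3.2), the new chord is at least $\sqrt2$ times as long as the shorter one. So an initial chord of length $\sigma$ is charged at most $C\log(1/\sigma)$ times. By Lemma 2.4, these mergers contribute at most $C\lambda^{-2}\mu^{\alpha/2}=C\lambda^6$. Now (3.4) and (3.5) yield
$$|H-H^0|\le C\lambda^6\quad\text{on }I.\tag{3.6}$$

*Step 4: passing to the limit.* Use the variable $y=\varepsilon^{-2}$. Each $g_a=2a(1-a^2y)^{-1/2}$ is increasing and convex in $y$, and $g_a\le8\kappa^{-2}\partial_yg_a$ whenever $2a>\kappa$. By Lemma 2.4, for each small fixed $\kappa>0$,
$$\partial_yH^0\ge0,\qquad\partial_y^2H^0\ge0,\qquad H^0\le C\kappa^{\alpha/2}+8\kappa^{-2}\partial_yH^0.\tag{3.7}$$
The interval $I$ has length comparable to $\lambda^2$ in the variable $y$. Take first and second differences across it in (3.6), and let $n\to\infty$ along a subsequence. We find a point of $I_0$ at which $H$ itself satisfies (3.7), for all small $\kappa$.

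Since $I_0$ was arbitrary, $H$ is nondecreasing and convex in $y$ on $(0,\infty)$. By periodicity, $H=O(y^{(D-1)/2})=o(y)$ as $y\to\infty$, so $H$ is constant. The last inequality in (3.7) then gives $H=0$. Hence $A=c_1+c_2\varepsilon^2$. This is impossible, because $A\asymp\varepsilon^{2-D}$ and $0<D<2$. ∎

## 4. Sliding the pieces

In this section and the next, *$F$ has no straight side and no bottleneck*. We show that pieces which touch cannot move relative to one another.

### 4.1. Joining nearby points

**Lemma 4.1.** *There are $\Lambda,\sigma_0>0$ with the following property. If $p,q\in F$ satisfy $|p-q|\le\sigma_0$ and $\operatorname{dist}(p,F_{w_0})\le\sigma_0$, then some continuum in $F$ of diameter at most $\Lambda|p-q|$ contains both.*

*Proof.* Let $\eta$ be a small constant, $\sigma:=|p-q|$, and $B:=B(p,(4/\eta+5)\sigma)$. For small $\sigma_0$ we have $B\subset O$. Suppose $p,q$ lie in different components of $F\cap B$. Then $F\cap B$ is the union of disjoint compact sets $F'\ni p$ and $F''\ni q$. A *gap* is a pair $(a,b)\in F'\times F''$, and its *width* is $|a-b|$.

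Start with the gap $(p,q)$. Given a gap $(a_0,b_0)$ of width $g$, replace it, if possible, by a gap $(a,b)$ of width less than $(1-\eta)g$ with $|a-a_0|\le4g$. The process stops, as $\operatorname{dist}(F',F'')>0$. For the last gap we have $B(a_0,4g)\subset B$, and
$$\text{every gap }(a,b)\text{ with }|a-a_0|\le4g\text{ has width at least }(1-\eta)g.\tag{4.1}$$

Let $Z$ be the set of $a\in F'\cap B(a_0,3g)$ belonging to a gap of width at most $g$. By (4.1), the midpoint of such a gap is at distance at least $(\frac12-\eta)g$ from $F$. So $Z\subset P(g/2,\sqrt\eta\,g)$. By Lemma 2.2, $Z$ is covered by discs of radius $\sqrt\eta\,g$ whose radii sum to at most $C\eta^{\alpha/2}g$. If $\eta$ is small, some circle $|z-a_0|=t$ with $g<t<2g$ is therefore at distance more than $2\sqrt\eta\,g$ from $Z$.

Let $(a,b)$ have least width among the gaps with $|a-a_0|\le t$. Then $a\in Z$. Suppose the closed disc with diameter $ab$ contains a third point $z\in F$, so that
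$$|z-a|^2+|z-b|^2\le|a-b|^2\le g^2.$$
If $z\in F''$, the gap $(a,z)$ contradicts minimality. If $z\in F'$, then (4.1) gives $|z-a|\le\sqrt{2\eta}\,g$. So $z$ is inside the circle, and $(z,b)$ contradicts minimality. The disc is thus a bottleneck, contrary to our assumption. ∎

### 4.2. Tracking the contact points

A *patch* is a finite family of similarities $(\varphi_i)$ which is a limit of families $\big(r^{-m}(S_{w_i}-y)\big)$. Here $m\to\infty$, $y\in F_{w_0}$, and the $w_i$ are distinct words of $\mathcal W_m$ which include all those whose pieces meet $B(y,r^m)$. A patch has two properties.

(P1) The open sets $\varphi_iO$ are pairwise disjoint.

(P2) Any two points $p,q$ of $\bigcup\varphi_iF$ in a fixed small disc about $0$ lie in a continuum in $\bigcup\varphi_iF$ of diameter at most $\Lambda|p-q|$.

The first holds because an overlap would persist under perturbation. The second follows from Lemma 4.1 by taking Hausdorff limits.

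**Proposition 4.2.** *Let $\nu_i\in\mathbb R^2$, and suppose $(\varphi_i+s\nu_i)$ is a patch for every $s\in[0,s_1]$, where $s_1>0$. If $0\in\varphi_iF\cap\varphi_jF$, then $\nu_i=\nu_j$.*

*Proof.* Suppose not. For each velocity $\nu$, let $Y^\nu$ and $O^\nu$ be the unions of the sets $\varphi_iF$ and $\varphi_iO$ with $\nu_i=\nu$. We say that $\nu$ is *present* at $(z,s)$ if $z-s\nu\in Y^\nu$. A *contact* is a point $(z,s)$ at which at least two velocities are present. The contacts form a closed set containing $(0,0)$. We work in a small neighbourhood of that point.

*Step 1: paths of contacts.* Let $\nu\ne\nu'$ be present at $(z,s)$, and let $s'$ be near $s$. By (P2), the points $z+(s'-s)\nu$ and $z+(s'-s)\nu'$ are joined at time $s'$ by a continuum of diameter at most $C|s'-s|$. Being connected, it contains a point $z'$ such that $(z',s')$ is a contact. Iterating with small steps and applying the Arzelà–Ascoli theorem, we see that every contact lies on a $C$-Lipschitz path of contacts $(z(s),s)$, defined for all nearby times in $[0,s_1]$.

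In particular, there are contacts with $s>0$. Among them choose one at which the set $\mathcal V$ of velocities present is minimal, and move the origin of space and time there. Now $s$ may have either sign. Near $(0,0)$, only velocities in $\mathcal V$ are present, and all of them are present at every contact.

*Step 2: the motion is horizontal.* Fix a small open disc $\Omega$ about $0$. For distinct $\nu,\nu'\in\mathcal V$, let $\pi$ be a nonzero linear functional vanishing on $\nu-\nu'$, and put $U^\nu:=\pi(O^\nu\cap\Omega)$. Two points of $\Omega$ with the same value of $\pi$, moving with velocities $\nu$ and $\nu'$, collide at some small time. So (P1) and $F\subset\overline O$ give
$$U^\nu\cap U^{\nu'}=\emptyset,\qquad\pi(Y^\nu\cap\Omega)\subset\overline{U^\nu}.\tag{4.2}$$
Along a path of contacts, $\pi(z(s)-s\nu)=\pi(z(s)-s\nu')$ lies in $\overline{U^\nu}\cap\overline{U^{\nu'}}$. This set is nowhere dense, so the value is constant.

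If $\mathcal V$ contained three noncollinear velocities $\nu,\nu',\nu''$, then both $z(s)-s\nu$ and $z(s)-s\nu'$ would be constant, which is absurd. So all differences of elements of $\mathcal V$ are parallel. We call their direction horizontal, and we call $\pi$ the height.

*Step 3: finding segments.* Fix distinct $\nu,\nu'\in\mathcal V$. Along a path of contacts, the points $z(s)-s\nu\in Y^\nu$ and $z(s)-s\nu'\in Y^{\nu'}$ move horizontally, and their difference changes at a fixed nonzero rate. So there is $c>0$ such that each contact $(z,s)$ near $(0,0)$ satisfies
$$z-s\nu\text{ lies on a horizontal segment of length }c\text{ contained in }Y^\nu,\tag{4.3}$$
or satisfies the same statement for $\nu'$. Both conditions are closed, so one of them holds on a nonempty relatively open set of contacts. After moving the origin again, and exchanging $\nu,\nu'$ if necessary, (4.3) holds at all contacts near $(0,0)$. For a new small disc $\Omega$, (4.2) still holds for all pairs in $\mathcal V$.

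*Step 4: finding a straight side.* Choose $b\in Y^{\nu'}\cap O^{\nu'}$ very close to $0$. By (4.2), $\pi(b)\notin\pi(Y^\nu\cap\Omega)$. In particular $\pi(b)\ne0$, say $\pi(b)<0$. By (P2) at time $0$, a small continuum $\Gamma$ joins $b$ to $0$. Let $h\in(\pi(b),0]$ be the least height above $\pi(b)$ attained on $\Gamma\cap Y^\nu$.

Every height in $[\pi(b),h)$ is attained on $\Gamma$ by points with other velocities. This has two consequences. First, $U^\nu$ misses $(\pi(b),h)$ by (4.2), and hence so does $\pi(Y^\nu\cap\Omega)$. Second, by compactness, a point of $\Gamma$ with another velocity has height $h$. At a small time it collides with a point $a\in\Gamma\cap Y^\nu$ of height $h$. By (4.3), $Y^\nu$ contains a horizontal segment through $a$.

Cover a short part of this segment by very small copies $\varphi_iF_w\subset Y^\nu$ which meet it. By the first consequence, they all lie in $\{\pi\ge h\}$. By (∗), $F$ has a straight side, a contradiction. ∎

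## 5. Counting the types

We show that exponentially many types would produce the motion excluded by Proposition 4.2. Building a segment out of many small perturbations is an idea of Fraser, Henderson, Olson and Robinson [FHOR]. The use of entropy across scales is inspired by Hochman [Ho]. The conclusion is analogous to Kenyon's theorem [Ke] that a planar tiling without fault lines or fault circles has finitely many local configurations.

### 5.1. Separating the offsets

This is the only place where (R) is used.

**Lemma 5.1.** *Assume (R). There are integers $J(\ell,n)\ge2\ell$, either independent of $n$ or at most $C\ell\log n$, with the following property. Suppose two pairs of level $m\le n$ have the same linear parts and the same ancestor pair at level $m-\ell$. Then their offsets are equal or differ by more than $r^{m+J(\ell,n)}$.*

*Proof.* Let $(u,v)$ be the ancestor pair. The difference has length $r_u|Lq-p|$, where $L=L_u^{-1}L_v$, and $p,q$ have the form $S_a(0)-S_{a'}(0)$ with words $a,a'$ of length at most $\ell$. In the first two cases of (R), $L$ belongs to a fixed finite set. So $|Lq-p|$ takes finitely many values for each $\ell$.

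In the algebraic case, identify the plane with $\mathbb C$. Then $p,q$ lie in a fixed number field and have logarithmic height $O(\ell)$. By Liouville's inequality, each is zero or has modulus at least $e^{-C\ell}$. Moreover, $Lq$ is $q$ or $\bar q$ times $\prod\gamma_j^{b_j}$, with fixed algebraic numbers $\gamma_j$ and $|b_j|\le2n$.

By the theorem of Baker and Wüstholz [BW], if $\gamma_0\ne0$ lies in a fixed number field and has height $O(\ell)$, then $\gamma_0\prod\gamma_j^{b_j}-1$ is zero or has modulus at least $e^{-C\ell\log n}$. When $pq\ne0$, take $\gamma_0=q/p$ or $\bar q/p$. ∎

### 5.2. Bounding the growth

**Proposition 5.2.** *If $F$ satisfies (R) and has neither a straight side nor a bottleneck, then $\mathcal N_n(R)=e^{o(n)}$ for every $R$.*

*Proof.* Prefixing both words by $w_0$ is injective on types. So it suffices to count the types of pairs descending from $(w_0,w_0)$. Write $r_{w_0}=r^{k_0}$.

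*Step 1: a tree of types.* Start from $(w_0,w_0)$ at level $k_0$. At each new level, retain one pair of each type among the children of the pairs retained so far. The type of a pair determines the types of its children. Hence, in the resulting tree, every type occurs exactly once at its level.

Let $X$ be the set of nodes of level $n$ whose offset has length at most $Rr^n$. Suppose $\#X\ge e^{\tau n}$ for some $\tau>0$ and infinitely many $n$. For $\omega=(u,v)\in X$, let $\omega_m=(u_m,v_m)$ be its ancestor of level $m$, and let $x(\omega):=S_u(0)$.

We choose, in this order, a small $\theta>0$ depending on $\tau$, a large integer $k$, a large integer $\ell_1$, and a large $n$. For $i\le k$, put
$$J_i:=J(\ell_i,n),\qquad\ell_{i+1}:=\lceil100J_i/\theta\rceil.$$
By Lemma 5.1, these numbers are $o(n)$. Below, $m$ ranges over the integers in $[k_0+\ell_k,\,n-3J_k]$.

*Step 2: labels.* Fix $m$ and $i$, and write $\ell=\ell_i$, $J=J_i$. Let
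$$\mathcal A(\omega):=\{w\in\mathcal W_m:\operatorname{dist}(F_w,x(\omega))\le r^{m+\theta\ell/4}\}.$$
This family contains $u_m$ and $v_m$, and has at most $K(1)$ members. Call $(\omega,m,i)$ *regular* if all these pieces are in fact within $r^{m+2J}$ of $x(\omega)$. The ranges of distances excluded for different $i$ are disjoint. So for given $(\omega,m)$, regularity fails for at most $K(1)$ values of $i$.

List $\mathcal A(\omega)$ with $u_m$ first, and put
$$\xi(\omega):=\big(S_w(0)-S_{u_m}(0)\big)_{w\in\mathcal A(\omega)}.$$
The norm of such a list is the greatest length of an entry. The *label* of $\omega$ records:

- the list of linear parts $L_w$, and the position of $v_m$ in the list;
- the cells containing $x(\omega)-S_{u_m}(0)$ and each entry of $\xi(\omega)$, in a grid whose cells have diameter $r^{m+\theta\ell}$.

Given $\omega_{m-\ell}$, the words of $\mathcal A(\omega)$ have boundedly many possible ancestors at level $m-\ell$. Since plane rotations commute, words of length at most $\ell$ have only polynomially many linear parts. So at most $\ell^Ce^{C\theta\ell}$ labels occur for a given $\omega_{m-\ell}$.

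Two regular elements of $X$ are *alike* if they have the same label and the same ancestor at level $m-\ell$. Let $\mathcal T(\omega,m,i)$ be the set of integers $T\le m+J$ such that
$$r^{T+1}<|\xi(\omega')-\xi(\omega)|\le r^T\tag{5.1}$$
for some $\omega'$ alike to $\omega$. Every such $T$ satisfies
$$\theta\ell-1\le T-m\le J.\tag{5.2}$$
A regular triple is *poor* if $\#\mathcal T\le\theta\ell$, and *rich* otherwise.

*Step 3: many triples are rich.* We need an elementary fact. Let $Z$ be a finite subset of a normed space of bounded dimension. If the distances from each point of $Z$ to the others lie in at most $s$ of the intervals $(r^{T+1},r^T]$, then $\#Z\le C^s$. To see this, cut $Z$ into $C$ parts of diameter less than $\frac r2\operatorname{diam}Z$. Each point is at distance at least $\frac12\operatorname{diam}Z$ from some other point, so it loses an interval on passing to its part. Now use induction on $s$.

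If $\omega,\omega'$ are alike and $\omega_m\ne\omega'_m$, these nodes have different offsets, by Step 1. Lemma 5.1 then gives $|\xi(\omega)-\xi(\omega')|>r^{m+J}$. For each label, apply the fact above to the vectors $\xi$ of poor elements, choosing one element for each node $\omega_m$. It shows that, given $\omega_{m-\ell}$, the poor elements pass through at most
$$\ell^Ce^{C\theta\ell}C^{\theta\ell}\le e^{\tau\ell/4}$$
nodes of level $m$. This inequality fixes the choice of $\theta$.

Now choose $\omega$ uniformly from $X$. The Shannon entropies satisfy
$$\operatorname{Ent}(\omega_m)-\operatorname{Ent}(\omega_{m-\ell})\le\log2+\frac{\tau\ell}4+2\ell\log N\cdot\mathbb P\big((\omega,m,i)\text{ is not poor}\big).$$
The sum of the left side over $m$ telescopes, and is at least $\ell(\tau n-o(n))$. So the probabilities sum to at least $c_1n$, where $c_1:=\tau/(4\log N)$. Sum over $i$ and discard the irregular triples. We find an element $\omega$ for which at least $(c_1k-K(1))n\ge c_1kn/2$ pairs $(m,i)$ are rich. Fix it, and write $x=x(\omega)$.

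*Step 4: many perturbations of the same size.* For each $i$, keep only the rich values of $m$ in their most frequent residue class modulo $2\ell_i$. The remaining sets $\mathcal T(\omega,m,i)\subset[1,n]$ have cardinalities summing to at least $\theta c_1kn/4$. So some $T$ belongs to $q\ge\theta c_1k/4$ of them.

If $(m,i)$ and $(m',i')$ are two of these $q$ pairs, with $m\le m'$, then
$$m'-\ell_{i'}\ge m+\theta\ell_i/2.\tag{5.3}$$
For $i=i'$, this follows from the choice of residue class. Otherwise (5.2) forces $i'<i$, and then $m'-\ell_{i'}\ge T-2J_{i'}\ge m+\theta\ell_i-1-\theta\ell_i/50$.

For each of the $q$ pairs, choose $\omega'$ satisfying (5.1). Matching the two lists gives a bijection $w\mapsto w'$ from $\mathcal A(\omega)$ to $\mathcal A(\omega')$, with
$$S_{w'}=S_w+h+e(w),\qquad e(u_m)=0,\qquad r^{T+1}<\max_w|e(w)|\le r^T.\tag{5.4}$$
Here $h:=S_{u'_m}(0)-S_{u_m}(0)$, and $|x(\omega')-x-h|\le r^{m+\theta\ell_i}$. Extend the bijection to descendants by $wa\mapsto w'a$, and put $e(wa):=e(w)$. The first identity in (5.4) persists. We call this extended map a *move*.

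Let $Q=Q(k)$ be an integer tending to infinity slowly with $k$. Define $T'$ by $Qr^T\le r^{T'}<Qr^{T-1}$. Since $\ell_1$ is large, (5.2) gives $T'\ge m+\theta\ell_i/2$ for every move. Let $\mathcal P$ consist of the words of $\mathcal W_{T'}$ whose pieces meet $B(x,3r^{T'})$. It has at most $K(3)$ members, and every move is defined on it.

Each move thus gives a vector $(r^{-T}e(w))_{w\in\mathcal P}$ in a unit ball of bounded dimension. If $Q$ grows slowly enough, we can select $Q$ moves whose vectors are within $1/Q$ of the vector $(\nu_w)_{w\in\mathcal P}$ of one of them.

*Step 5: composing the moves.* Take any $l\le Q$ of the selected moves and apply them to $\mathcal P$ in decreasing order of $m$. At the same time, carry along a point $y$ which starts at $x$ and is shifted by $h$ at each move. We claim that after $j$ moves:

(a) every piece of the current family meets $B(y,3r^{T'}+jr^T)$;

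(b) the family contains every word of level $T'$ whose piece meets $B(y,3r^{T'}-jr^T)$.

First note that a move with data $(m,i)$ translates $F_{u_m}$ by $h$ onto $F_{u'_m}\subset F_{u_{m-\ell_i}}$. By (5.3) and induction, just before this move is applied we have
$$y\in F_{u_m},\qquad|y-x|\le r^{m+\theta\ell_i/2}.$$
In particular, $y$ always lies in $F_{w_0}$. Also,
$$B(y,4r^{T'})\subset B\big(x,r^{m+\theta\ell_i/4}\big),\qquad B(y+h,4r^{T'})\subset B\big(x(\omega'),r^{m+\theta\ell_i/4}\big).$$
By the first inclusion, the move is defined on the current family. By the second, every piece of level $T'$ meeting $B(y+h,4r^{T'})$ is in its range. Since $|e|\le r^T$, both (a) and (b) pass from $j$ to $j+1$.

After the $l$ moves, subtract $y$ and magnify by $r^{-T'}$. The result is a family of the kind used to define a patch, and its members are
$$r^{-T'}(S_w-x)+lr^{T-T'}\nu_w+O(1/Q),\qquad w\in\mathcal P.$$
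As $l$ runs from $0$ to $Q$, the numbers $lr^{T-T'}$ are $1/Q$-dense in $[0,r]$. Let $k\to\infty$ along a subsequence on which $\#\mathcal P$ is constant and the maps $r^{-T'}(S_w-x)$ and the vectors $\nu_w$ converge. We obtain patches $(\varphi_j+s\nu_j)$ for all $s\in[0,r]$.

Finally, the piece $F_{u_{T'}}$ contains $x$ and has velocity $0$. By (5.4) and regularity, another member of $\mathcal P$ has $|\nu_w|>r$, and its piece comes within $r^{m+2J_i}=o(r^{T'})$ of $x$. In the limit, two copies of $F$ containing $0$ have different velocities. This contradicts Proposition 4.2. ∎

## 6. Main results

We can now give the precise form of Theorem 1.1. Let $\mathbf p:=2\pi/\log(1/r)$ be the oscillatory period, and let $\sum_{n\in\mathbb Z}G_n\varepsilon^{-in\mathbf p}$ be the Fourier series of $G$. Following [LRZ], the *complex dimensions* of $F$ are the poles of its tube zeta function
$$\tilde\zeta_F(s):=\int_0^1\varepsilon^{s-3}V(\varepsilon)\,d\varepsilon.$$

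**Theorem 6.1.** *Let $F\subset\mathbb R^2$ be a lattice self-similar set of dimension $D<2$ which satisfies the open set condition and (R). Suppose $F$ has no straight side. Then, for some $\gamma>0$,*
$$V(\varepsilon)=\varepsilon^{2-D}\big(G(\varepsilon)+O(\varepsilon^\gamma)\big),$$
*where the periodic function $G$ is not of class $C^4$. Consequently:*

*(i) $F$ is not Minkowski measurable;*

*(ii) $\sum_nn^4|G_n|=\infty$;*

*(iii) $\tilde\zeta_F$ is meromorphic on $\operatorname{Re}s>D-\gamma$, and its poles there are exactly the infinitely many points $D+in\mathbf p$ with $G_n\ne0$.*

*Proof.* The expansion is Lemma 2.1. If $F$ has a bottleneck, then $G\notin C^2$ by Proposition 3.1. If it has none, Propositions 5.2 and 3.2 give $G\notin C^4$. This implies (i) and (ii).

Up to a function holomorphic on $\operatorname{Re}s>D-\gamma$, the function $\tilde\zeta_F(s)$ equals
$$\frac1{1-r^{s-D}}\int_r^1\varepsilon^{s-D-1}G(\varepsilon)\,d\varepsilon.$$
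This has at most simple poles, located at the points $D+in\mathbf p$, with residues $G_n$. Hence (iii) follows from (ii). ∎

**Remark 6.2.** Together with [Ga], the theorem gives the conjectured dichotomy for these sets. A planar self-similar set with the open set condition, (R), $D<2$ and no straight side is Minkowski measurable if and only if it is nonlattice. The integer value $D=1$ is included.

**Remark 6.3.** Segments elsewhere in $F$ are allowed; only those on the boundary of the convex hull matter. The theorem applies in particular to every set satisfying (R) which contains no segment at all, such as the Koch curve of [LP].

## 7. Sets with a straight side

We close by showing that straight sides are arithmetically exceptional.

*Proof of Corollary 1.2.* In both cases (R) holds, so it suffices to exclude a straight side. Suppose that a supporting line $\mathcal L$ of $F$ contains a segment of $F$.

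(i) Let $a_n$ be the number of pieces of level $n$ meeting $\mathcal L$. These pieces cover the segment, and a disc of radius $r^n$ meets boundedly many of them. So $a_n\asymp r^{-n}$.

If $F_w$ meets $\mathcal L$, then $\mathcal L$ supports $F_w$ with the same outer normal. Hence the *state* $r^{-n}L_w$ determines which children of $w\in\mathcal W_n$ meet $\mathcal L$, and it determines their states. There are finitely many states. So the numbers of pieces in each state evolve by a nonnegative integer matrix, which we restrict to the states that occur. Its spectral radius is $\lim a_n^{1/n}=1/r$. Thus $1/r$ is an algebraic integer, a contradiction.

(ii) For each large $n$, a subsegment of length $r^n$ is covered by at most $K(1)$ pieces of level $n$. One of them meets $\mathcal L$ in a set of diameter at least $r^n/K(1)$. So the convex hull of $F$ has an edge of length at least $1/K(1)$ parallel to $\beta^{-n}\mathcal L$. These directions are all distinct, which contradicts the finiteness of the perimeter. ∎

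Two planar cases are left open. The first consists of the systems which fail (R). For those without a straight side, Propositions 3.1 and 3.2 still prove the conjecture if there is a bottleneck or if the types grow subexponentially. What is missing is a substitute for Lemma 5.1.

The second consists of the sets with a straight side and no bottleneck. The pluriphase ones of noninteger dimension, such as the Sierpiński gasket, are covered by [KPW]. In general their pieces may slide along the straight sides, so the method of §4 and §5 does not apply to them.
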